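\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\LC}{C_c^\infty(G_A)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
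\newtheorem{problema}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Only two shades of super-KMS]{Only two shades of super-KMS: Innerness of supersymmetries and local index theory on Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\sigma$-weakly closable hermitian odd derivation of a von Neumann algebra, whose square generates a flow, is the graded commutator with a self-adjoint operator affiliated with the algebra. We show that every bounded super-KMS functional is a graded Gibbs functional on a semifinite von Neumann algebra, so that only types I and II occur. In the hermitian case its entire cyclic cocycle is the Chern character of a semifinite spectral triple. For the log-Laplacian spectral triples on Cuntz--Krieger algebras, we deduce that there is no super-KMS functional at the critical time, and we prove a local index formula whose residues are taken at time zero.
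\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The McKean--Singer formula writes the index of an odd self-adjoint operator $Q$ as a supertrace $\Tr(\Gamma\e^{-\beta Q^2})$. Jaffe, Lesniewski and Osterwalder \cite{JLO1} built from it the JLO-cocycle, which is the Chern character of infinite-dimensional noncommutative geometry \cite{Co}. In 1989, Kastler \cite{Ka} and Jaffe--Lesniewski--Osterwalder \cite{JLO2} observed that neither the trace nor the operator is needed to define this cocycle. It suffices to have an odd derivation $\delta$ whose square generates a flow, and a $\delta$-invariant functional obeying a graded KMS condition. Such functionals are called super-KMS, see also \cite{JLW}. Since KMS-states carry statistical mechanics from type I to type III algebras, one could hope that super-KMS functionals do the same for index theory.

Cuntz--Krieger algebras are a natural place to test this hope. They have no traces, but they carry spectral triples \cite{GGM} whose heat traces $\Tr(\e^{-t|D|})$ converge beyond a critical time $t_c>0$. Gerontogiannis and Goffeng \cite{GG} proved that the leading singularity at $t_c$ is the KMS-state of the gauge action, see also \cite{GRU}. With reference to \cite{JLO2}, they asked for the pole structure of the heat traces of differential forms, and for a link between the JLO-cocycle and the Connes--Moscovici local index theorem as $t\to t_c^+$ \cite[Open problem 3]{GG}.

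In this paper we determine the structure of bounded super-KMS functionals on arbitrary unital $C^*$-algebras. The trace and the operator, which the axioms were designed to dispense with, can always be recovered. Behind this lies an analogue for unbounded odd derivations of the Kadison--Sakai theorem \cite{Kad,Sa}. We then return to Cuntz--Krieger algebras, where the local index formula turns out to hold at $t=0$ and not at $t=t_c$.

The closest earlier results concern systems with an asymptotically abelian group of symmetries. For these, Buchholz--Ojima \cite{BO} and Buchholz \cite{Bu} showed that supersymmetry cannot be implemented in thermal states, and Buchholz--Longo \cite{BL} showed that bounded super-KMS functionals force $\delta$ to vanish. Without that hypothesis, it was known that the modulus of a graded KMS functional is KMS and that the grading is weakly inner \cite{BL,St}. This puts no restriction on the type, and Stoytchev \cite{St} asked how far such functionals are from being regularised supertraces. Closed odd derivations were studied by Kishimoto--Nakamura \cite{KN}. If a self-adjoint $Q$ implementing $\delta$ and the flow is given in advance, the Borchers--Arveson theorem \cite{Bor,Arv} shows that the flow is inner. Here we assume no implementing operator, no spectrum condition and no asymptotic abelianness.

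\subsection{Setup and background}

Let $B$ be a unital $C^*$-algebra or a von Neumann algebra. Density and continuity refer to the norm topology in the first case and to the $\sigma$-weak topology in the second. Let $\gamma$ be a grading of $B$, that is, a $*$-automorphism with $\gamma^2=\mathrm{id}$, and let $(\alpha_t)_{t\in\R}$ be a pointwise continuous group of $*$-automorphisms commuting with $\gamma$. A \emph{supersymmetry} of $(B,\gamma,\alpha)$ is a linear map $\delta:\cA\to\cA$, on a dense unital $*$-subalgebra invariant under $\gamma$ and $\alpha$, such that
\begin{equation}\label{axioms}
\begin{gathered}
\delta(ab)=\delta(a)b+\gamma(a)\delta(b),\qquad \delta\gamma=-\gamma\delta,\qquad \delta\alpha_t=\alpha_t\delta,\\
\tfrac{\mathrm d}{\mathrm dt}\alpha_t(a)\big|_{t=0}=i\delta^2(a)\quad\text{in norm}.
\end{gathered}
\end{equation}
It is \emph{hermitian} if $\delta(a^*)=\gamma(\delta a)^*$ for all $a\in\cA$.

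The model is $\ad(Q)a:=Qa-\gamma(a)Q$ with $Q$ odd and self-adjoint. For a supersymmetry of a von Neumann algebra $M$, a \emph{supercharge} is an odd self-adjoint operator $Q$ affiliated with $M$ such that $\cA$ preserves $\Dom Q$ and
\[
\delta(a)=Qa-\gamma(a)Q\ \text{ on }\Dom Q,\qquad \alpha_t=\Ad(\e^{itQ^2}).
\]
A unital representation $\pi$ of a $C^*$-algebra $B$ will be called \emph{covariant} if $\gamma$ and $\alpha$ induce a grading and a continuous flow on $\pi(B)''$.

A \emph{super-KMS functional} at inverse temperature $\beta>0$, for a supersymmetry of a $C^*$-algebra $B$, is a bounded linear functional $\phi$ on $B$ with
\[
\phi\circ\delta=0,\qquad \phi(ab)=\phi(\gamma(b)\alpha_{i\beta}(a))
\]
for all $b\in B$ and all $\alpha$-entire $a\in B$. Its cocycle \cite{Ka,JLO2} is given, for even $n$ and even elements $a_j\in\cA$, by
\begin{equation}\label{cocycle}
\Ch^\phi_n(a_0,\dots,a_n)=\beta^{-n/2}\int_{0\le s_1\le\dots\le s_n\le\beta}\phi\big(a_0\,\alpha_{is_1}(\delta a_1)\cdots\alpha_{is_n}(\delta a_n)\big)\rd s,
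\end{equation}
where the integrand is defined by analytic continuation from real times. The pairing with an even projection $p$ over $\cA$ is
\[
\langle\Ch^\phi,p\rangle=\phi(p)+\sum_{m\ge1}(-1)^m\frac{(2m)!}{m!}\Ch^\phi_{2m}(p-\tfrac12,p,\dots,p).
\]

\subsection{Main results}

Our first result makes no reference to states or temperature.

\begin{thma}\label{thmA}
A hermitian supersymmetry of a von Neumann algebra is $\sigma$-weakly closable if and only if it has a supercharge. The supercharge is unique.
\end{thma}

Thus closability alone forces the flow to be inner, with a positive Hamiltonian. The proof is in Section \ref{sec:inner}. After adding a mass term, we find $Q^{-1}$ as a solution of $\delta(\theta)=2$ for which $\theta^2$ is minimal. When closability fails, it fails as badly as possible.

\begin{cora}\label{corB}
Let $\delta$ be a hermitian supersymmetry of a $C^*$-algebra $B$.
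\begin{enumerate}
\item Let $\pi$ be covariant and $M=\pi(B)''$. There is an even $\alpha$-invariant central projection $z\in M$ such that $\delta$ induces a supersymmetry with a supercharge on $zM$, while the image of the graph of $\delta$ in $(1-z)M\oplus(1-z)M$ is $\sigma$-weakly dense.
\item If $\pi$ is the GNS-representation of an even KMS-state and $M$ is of type III, then $z=0$. In particular, there is a net in $\cA$ with $\pi(a_i)\to0$ and $\pi(\delta a_i)\to1$.
\item The map $\delta$ is norm-closable if and only if it has a supercharge in some faithful covariant representation.
\end{enumerate}
\end{cora}

Item (2) says that supersymmetry is spontaneously broken in every even type III equilibrium state. Our second theorem describes all super-KMS functionals. Its first part does not require $\delta$ to be hermitian.

\begin{thma}\label{thmC}
Let $\phi\ne0$ be a super-KMS functional at inverse temperature $\beta$, let $\pi$ be the GNS-representation of its modulus $|\phi|$, and set $M=\pi(B)''$.
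\begin{enumerate}
\item The algebra $M$ is semifinite. There are a faithful normal semifinite trace $\tau$, a unitary $\Gamma\in M$ implementing $\gamma$, and a self-adjoint $H$ affiliated with $M$ with $\alpha_t=\Ad(\e^{itH})$, such that
\[
\phi(a)=\tau\big(\Gamma\pi(a)\e^{-\beta H}\big),\qquad \|\phi\|=\tau(\e^{-\beta H}).
\]
\item If $\delta$ is hermitian, it has a supercharge $Q$ in the representation $\pi$, and one can take $H=Q^2$.
\item If $\delta$ and $\phi$ are hermitian, then $\Gamma=\Gamma^*$, the cocycle $\Ch^\phi$ is the JLO character of $\sqrt\beta\,Q$ relative to $(M,\tau)$, and $\langle\Ch^\phi,p\rangle$ is the Breuer index of $pQp$.
\end{enumerate}
\end{thma}

Here the Breuer index is $\tau(\Gamma k)$, with $k\le p$ the projection onto the kernel of $pQp$. The real and imaginary parts of a super-KMS functional are super-KMS, so the hypothesis on $\phi$ in item (3) is harmless. Theorem \ref{thmC} is proved in Section \ref{sec:skms}.

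\begin{remark}
For hermitian $\delta$, it follows that a super-KMS functional cannot exist at an isolated temperature, since $\tau(\Gamma\pi(\cdot)\e^{-tQ^2})$ is super-KMS for every $t\ge\beta$. It also follows that Witten's criterion for unbroken supersymmetry holds in this generality. Indeed, if $\phi(1)\ne0$ then $\Ker Q\neq0$, and a unit vector in $\Ker Q$ gives a state that vanishes on $\delta(\cA)$.
\end{remark}

We now turn to the spectral triple $(\LC,L^2(G_A),D)$ of \cite{GG} on the Cuntz--Krieger algebra $O_A$ of a primitive matrix $A\in M_N(\{0,1\})$, $N\ge2$. It is recalled in Subsection \ref{subsec:basis}, together with the constant $\eta>0$ and the entire matrix function $A(t)$, which satisfies $A(0)=A$. Write $F=2P-1=D|D|^{-1}$, $\nabla=[|D|,\cdot\,]$ and $\sigma_t=\Ad(\e^{it|D|})$. Let $O_{A,|D|}$ be the $C^*$-algebra generated by all $\sigma_t(O_A)$.

\begin{thma}\label{thmD}
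For every primitive $A$ the following hold.
\begin{enumerate}
\item If $T$ is a product of operators $F$, $\nabla^k(a)$ and $\nabla^k([D,a])$, with $a\in\LC$ and $k\ge0$, then
\[
\det(1-\e^{-t\eta}A)^2\det(1-A(t))\Tr(T\e^{-t|D|})
\]
extends from $t>t_c$ to an entire function.
\item A supersymmetric $C^*$-system that receives a unital equivariant $*$-homomorphism from $(O_{A,|D|},\sigma)$ has no non-zero super-KMS functional at any $\beta\le t_c$. There is such a system that has one at every $\beta>t_c$.
\item Let $\ell(u)$ be a finite sum of terms $\Res_{t=t_c}(t-t_c)^l\Tr(W(u)\e^{-t|D|})$, where $l\ge0$ and $W(u)$ is a noncommutative polynomial in $F$ and the $\nabla^k(u)$, $\nabla^k(u^*)$, $k\ge0$. If $\ell(u)$ depends only on the class in $K_1(O_A)$ of the unitary $u\in\LC$, then $\ell$ is constant.
\item The finite sum
\[
\Psi(a,b):=\frac12\sum_{k\ge1}\frac{(-1)^k}{k!}\Res_{t=0}\,t^{k-1}\Tr\big(a\nabla^{k-1}([D,b])\e^{-t|D|}\big)
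\]
is a cyclic cocycle on $\LC$ representing the Chern character of $D$. For every unitary $u$ over $\LC$ we have $\Ind(PuP)=\Psi(u^*,u)$.
\end{enumerate}
\end{thma}

This is our answer to \cite[Open problem 3]{GG}, and it is proved in Section \ref{sec:CK}. Items (2) and (3) rule out the two natural ways of obtaining the index at $t_c$, through a super-KMS functional or through finitely many residues. Item (4) is a local index formula in the spirit of \cite{CM}. At $t=0$ the product of determinants in item (1) is $\det(1-A)^3$, which vanishes exactly when $K_1(O_A)\neq0$.

\begin{problema}
Unbounded super-KMS functionals exist in quantum field theory \cite{BG,Hi}, and Theorem \ref{thmC} says nothing about them. Is there a structure theorem for these functionals?
\end{problema}

\section{Preliminaries}

Subsection \ref{subsec:closure} contains the elementary properties of the closure of a supersymmetry. In Subsection \ref{subsec:modify} we describe two ways of modifying a supersymmetry, and a criterion for recognising a supercharge.

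\subsection{The closure of a supersymmetry}\label{subsec:closure}

For $f\in L^1(\R)$ we write $\alpha_f=\int f(t)\alpha_t\rd t$ and $\hat f(\lambda)=\int f(t)\e^{it\lambda}\rd t$. On a von Neumann algebra, $\alpha_f$ is $\sigma$-weakly continuous.

Let $\delta$ be a supersymmetry of a von Neumann algebra $M$, and let $\cG\subset M\oplus M$ be the $\sigma$-weak closure of its graph. If $(a,b),(a',b')\in\cG$, $f\in L^1(\R)$ and $g\in W^{1,1}(\R)$, then $\cG$ contains
\begin{equation}\label{graph}
\begin{gathered}
(aa',\,ba'+\gamma(a)b'),\qquad(\gamma a,-\gamma b),\qquad(\alpha_ta,\alpha_tb),\\
(\alpha_fa,\alpha_fb),\qquad(\alpha_gb,\,i\alpha_{g'}a).
\end{gathered}
\end{equation}
In the hermitian case it also contains $(a^*,\gamma(b)^*)$. For elements of the graph this follows from \eqref{axioms}; for the last pair, integrate $(\alpha_t\delta a,\alpha_t\delta^2a)$ against $g$ and integrate by parts. The general case follows by separate continuity. The same argument applies to the closure of $\{(\pi a,\pi\delta a):a\in\cA\}$ for a covariant representation $\pi$.

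We call $\delta$ \emph{closable} if $\cG$ is the graph of a map, denoted $\bd$. We then put $\cA^\infty=\bigcap_n\Dom\bd^{\,n}$.

\begin{lemma}\label{lem:closure}
Let $\delta$ be a closable hermitian supersymmetry of $M$.
\begin{enumerate}
\item The restriction of $\bd$ to $\cA^\infty$ is a hermitian supersymmetry with closure $\bd$.
\item $\Ker\bd$ is a $\gamma$-invariant von Neumann subalgebra. An element $a\in\Dom\bd$ is $\alpha$-invariant if and only if $\bd a\in\Ker\bd$, and then $a\in\cA^\infty$.
\item If $a\in\Dom\bd$ is even, positive and invertible, then $a^{-1}\in\Dom\bd$ and $\bd(a^{-1})=-a^{-1}\bd(a)a^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebraic assertions follow from \eqref{graph}. For $a\in\cA^\infty$, the last two pairs in \eqref{graph} give $\alpha_g(\bd^{\,2}a)=i\alpha_{g'}(a)$ for all $g$. Hence $\alpha_t(a)-a=i\int_0^t\alpha_s(\bd^{\,2}a)\rd s$. The same identity for $\bd^{\,2}a$ shows that the integrand is norm continuous, which proves (1). For (2), use $\bd(\alpha_g\bd a)=i\alpha_{g'}(a)$. If $a$ is invariant, then so is $\bd a$, and the right side vanishes. If $\bd a\in\Ker\bd$, then the left side vanishes for all $g$, so $a$ is invariant. Item (3) follows from the Neumann series.
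\end{proof}

\subsection{Modifying a supersymmetry}\label{subsec:modify}

In this subsection $\delta$ is a closable hermitian supersymmetry of $M$.

\begin{lemma}\label{lem:mass}
Let $\widetilde M=M\rtimes_\gamma\Z/2=M+Mc$, where $c=c^*=c^{-1}$ and $ca=\gamma(a)c$. Extend $\gamma$ and $\alpha$ by $\gamma(c)=-c$ and $\alpha_t(c)=c$. Then
\[
\tilde\delta(a+bc):=\delta(a)+\delta(b)c+2\gamma(b),\qquad a,b\in\cA,
\]
is a closable hermitian supersymmetry of $\widetilde M$ with $\tilde\delta(c)=2$.
\end{lemma}

\begin{proof}
The value $\tilde\delta(c)=2$ is compatible, under the Leibniz rule, with the relations $c^2=1$ and $ca=\gamma(a)c$, because $2c-2c=0$ and $2a-c\delta(a)=\delta(\gamma a)c+2a$. Hermiticity passes from the generators to their products. Finally $\tilde\delta^2(a+bc)=\delta^2(a)+\delta^2(b)c$, and closability is checked componentwise.
\end{proof}

\begin{lemma}\label{lem:subtract}
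Assume $\cA=\cA^\infty$. Let $e\in\Ker\delta$ be an even projection and let $q\in e\cA e$ be odd and self-adjoint with $\delta q=2q^2$. Then $\delta'=\delta-\ad(q)$, with domain $e\cA e$, is a closable hermitian supersymmetry of $eMe$ for the flow $\alpha'_t=\Ad(\e^{-itq^2})\circ\alpha_t$. Its closure is a restriction of $\bd-\ad(q)$.
\end{lemma}

\begin{proof}
We have $\delta(q^2)=2q^3-2q^3=0$. By Lemma \ref{lem:closure}, $e$ and $q$ are $\alpha$-invariant and $\e^{itq^2}\in\Ker\delta$. So $\alpha'$ is a flow that preserves $e\cA e$ and commutes with $\delta'$. The Leibniz rule gives $\delta\ad(q)+\ad(q)\delta=[\delta q,\cdot\,]$ and $\ad(q)^2=[q^2,\cdot\,]$, whence $\delta'^2=\delta^2-[q^2,\cdot\,]$. The rest holds because $\ad(q)$ is a $\sigma$-weakly continuous hermitian odd derivation.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $e_n\uparrow1$ be even projections in $M$, and let $Q_n\in e_nMe_n$ be odd and self-adjoint with $Q_me_n=Q_n$ for $m\ge n$. Assume that
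\begin{equation}\label{cutoff}
e_n\delta(a)e_n=\ad(Q_n)(e_nae_n),\qquad a\in\cA.
\end{equation}
Then the self-adjoint operator $Q$ with $Qe_n=Q_n$ is a supercharge.
\end{lemma}

\begin{proof}
By \eqref{cutoff}, $\langle a\xi,Q\zeta\rangle=\langle(\gamma(a)Q+\delta a)\xi,\zeta\rangle$ for $\xi,\zeta$ in the union of the ranges of the $e_n$. This union is a core, so the identity holds on $\Dom Q$. Hence $a$ preserves $\Dom Q^*=\Dom Q$ and $\delta a=\ad(Q)a$. Applying \eqref{cutoff} twice shows that $y(t)=e_n\alpha_t(a)e_n$ solves $y'=i[Q_n^2,y]$. Letting $n\to\infty$ in the solution gives $\alpha_t=\Ad(\e^{itQ^2})$.
\end{proof}

\section{Innerness of supersymmetries}\label{sec:inner}

In Subsection \ref{subsec:exact} we show that the range of a non-zero closed supersymmetry contains a non-zero projection. In Subsection \ref{subsec:min} we combine this with a minimality argument to construct the supercharge. Corollary \ref{corB} is derived in Subsection \ref{subsec:broken}.

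\subsection{Projections in the range}\label{subsec:exact}

The starting point is the identity \eqref{positive} below. A version of it, evaluated in an invariant state, is used in \cite{BO,Bu} to show that supersymmetric states are ground states. We turn it into an operator inequality by averaging in time against a slowly varying weight.

\begin{prop}\label{prop:exact}
Let $\delta\neq0$ be a closable hermitian supersymmetry of $M$. Let $\kappa$ be a $*$-automorphism of $M$ with $\kappa(\cA)=\cA$ that commutes with $\gamma$, $\alpha$ and $\delta$. Then there are a non-zero even projection $p\in\Ker\bd$ and an odd self-adjoint $\psi=p\psi p\in\Dom\bd$, both fixed by $\kappa$, such that $\bd\psi=2p$.
\end{prop}

\begin{proof}
We may assume $\cA=\cA^\infty$. The first goal is to find an odd self-adjoint $X\in\cA$ such that $Y=\delta X$ and $Z=\delta Y$ satisfy
\begin{equation}\label{dominated}
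0\ne Y\ge0,\qquad \pm X\le c_1Y,\qquad \pm iZ\le c_2Y,\qquad c_1c_2\le\tfrac14,
\end{equation}
for some $c_1,c_2\ge0$. Note that $Y^*=Y$ and $Z^*=-Z$ by hermiticity.

Suppose first that $\alpha$ is trivial, so that $\delta^2=0$. Take a homogeneous $a$ with $w=\delta a\ne0$, and put $x=\frac12(aw^*+wa^*)$. Then $b=\delta x=ww^*$ lies in $\Ker\delta$. With $h(s)=s^{-1/2}1_{[\|b\|/2,\infty)}(s)$ and $X=h(b)xh(b)$, the element $Y$ is a non-zero projection, $X=YXY$ and $Z=0$. So \eqref{dominated} holds with $c_2=0$.

Suppose now that $\alpha$ is non-trivial. Its Arveson spectrum is symmetric and different from $\{0\}$, so there is $\lambda>0$ such that $\alpha_g\ne0$ whenever $\hat g(\lambda)\ne0$. Fix Schwartz functions $g_1,k_1$ with $\hat g_1(0)=1$, $\operatorname{supp}\hat g_1\subset[-1,1]$ and $\hat k_1(s)=s$ on $[-1,1]$. Put $C=\int|k_1(t)|(1+|t|)\rd t$, choose $0<\eps\le\lambda/4$ with $C\eps\le\lambda/2$, and set
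\[
g(t)=\eps\e^{-i\lambda t}g_1(\eps t),\qquad k(t)=\eps^2\e^{-i\lambda t}k_1(\eps t).
\]
Then $\hat g(\lambda)=1$ and $ig'=\lambda g+k*g$. Choose a homogeneous $a\in\cA$ with $v=\alpha_g(a)\ne0$. We have
\begin{equation}\label{almost}
\delta^2v=\lambda v+\alpha_k(v),\qquad \int|k(s)|(1+\eps|s|)\rd s\le\lambda/2.
\end{equation}
In particular $\delta v\ne0$, and $\delta v$ satisfies \eqref{almost} as well. Replacing $v$ by $\delta v$ if necessary, we assume that $v$ is even. Put $w=\delta v$ and $x=wv^*+vw^*$. Since $\delta(v^*)=-w^*$ and $\delta(w^*)=(\delta^2v)^*$, we get
\begin{equation}\label{positive}
\delta x=2ww^*+(\delta^2v)v^*+v(\delta^2v)^*.
\end{equation}
Let $f(t)=(1+\eps|t|)^{-2}$ and $X=\alpha_f(x)$. Then $Y=\alpha_f(\delta x)$ and $Z=i\alpha_{f'}(x)$. For a vector $\xi$ in the Hilbert space on which $M$ acts, define a seminorm on $M$ by
\[
|b|^2=\langle\alpha_f(bb^*)\xi,\xi\rangle=\int f(t)\|\alpha_t(b^*)\xi\|^2\rd t.
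\]
From $f(t-s)\le(1+\eps|s|)^2f(t)$ we get $|\alpha_s(b)|\le(1+\eps|s|)|b|$. Hence $|\alpha_k(v)|\le\frac\lambda2|v|$ by \eqref{almost}. Now \eqref{positive} and the Cauchy--Schwarz inequality yield
\[
\langle Y\xi,\xi\rangle\ge2|w|^2+\lambda|v|^2\ge2\sqrt{2\lambda}\,|v||w|.
\]
In particular $Y\ge\lambda\alpha_f(vv^*)$ is non-zero. On the other hand $|\langle X\xi,\xi\rangle|\le2|v||w|$, and $|\langle Z\xi,\xi\rangle|\le4\eps|v||w|$ because $|f'|\le2\eps f$. Thus \eqref{dominated} holds with $c_1=(2\lambda)^{-1/2}$ and $c_2=2\eps(2\lambda)^{-1/2}$.

In either case, we next apply the positive map $\sum_{m\in\Z}2^{-|m|}\kappa^m\int\e^{-|t|}\alpha_t\rd t$ to $X,Y,Z$ and keep the same names. This map commutes with $\delta$ and preserves \eqref{dominated}. Now $\alpha_s(Y)\le\e^{|s|}Y$ and $\kappa^{\pm1}(Y)\le2Y$. So the support projection $p\neq0$ of $Y$ is fixed by $\alpha$ and $\kappa$.

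For $r>0$ define
\[
\theta_r=\int_r^\infty R_sXR_s\rd s,\qquad R_s=(s+Y)^{-1}.
\]
Since $\int_r^\infty R_sYR_s\rd s=Y(r+Y)^{-1}\le1$, we have $\|\theta_r\|\le c_1$. By Lemma \ref{lem:closure}(3) and closedness, $\theta_r\in\Dom\bd$ and
\[
\bd\theta_r=\int_r^\infty R_s\big(Y+XR_sZ-ZR_sX\big)R_s\rd s,
\]
both integrals being norm convergent. By \eqref{dominated} we can write $X=Y^{1/2}X_0Y^{1/2}$ and $Z=Y^{1/2}Z_0Y^{1/2}$ with $\|X_0\|\le c_1$ and $\|Z_0\|\le c_2$. As $\|YR_s\|\le1$, the self-adjoint operator $XR_sZ-ZR_sX$ lies between $-\frac12Y$ and $\frac12Y$. Therefore
\[
\tfrac12Y(r+Y)^{-1}\le\bd\theta_r\le\tfrac32Y(r+Y)^{-1}.
\]
Taking a $\sigma$-weak cluster point as $r\to0$, we see that the set
\[
\big\{(\theta,y)\in\cG:\ \theta=\theta^*=-\gamma(\theta),\ \|\theta\|\le c_1,\ \tfrac12p\le y\le\tfrac32p\big\}
\]
is non-empty. It is convex, $\sigma$-weakly compact, and invariant under the commuting maps $\alpha_t$ and $\kappa$. The Markov--Kakutani theorem provides a common fixed point $(\theta,y)$. By Lemma \ref{lem:closure}(2), the even element $y$ lies in $\Ker\bd$. Hence so do its support $p$ and the inverse square root $y^{-1/2}$ taken in $pMp$. We set $\psi=2y^{-1/2}\theta y^{-1/2}$.
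\end{proof}

\subsection{Construction of the supercharge}\label{subsec:min}

\begin{prop}\label{prop:minimal}
Let $\delta$ be a closable hermitian supersymmetry of $M\ne0$, and assume that the set
\[
\Theta=\{\theta\in\Dom\bd:\ \theta=\theta^*=-\gamma(\theta),\ \bd\theta=2\}
\]
is non-empty. Then $\{\theta^2:\theta\in\Theta\}$ has a minimal element $\theta^2$, the operator $\theta$ is injective, and $\theta^{-1}$ is a supercharge.
\end{prop}

\begin{proof}
We may assume $\cA=\cA^\infty$, so that $\Theta\subset\cA$. For $\theta_0\in\Theta$, the set $\{\theta\in\Theta:\theta^2\le\theta_0^2\}$ is bounded. It is also $\sigma$-weakly closed, since $\theta\mapsto\|\theta\xi\|$ is lower semicontinuous. By compactness, every chain in $\{\theta^2:\theta\in\Theta\}$ has a lower bound in that set, and Zorn's lemma gives a minimal element $\theta^2$.

We have $\delta(\theta^2)=2\theta-2\theta=0$, so all bounded Borel functions of $\theta^2$ lie in $\Ker\delta$. If $k$ is the kernel projection of $\theta$, then $0=\delta(\theta k)=2k$. Hence $\theta$ is injective, and $e_n:=1_{[1/n,\infty)}(\theta^2)\uparrow1$. Fix $n$, and write $e=e_n$ and $q=\theta^{-1}e=\theta\cdot\theta^{-2}e$. Then $\delta q=2\theta^{-2}e=2q^2$, so Lemma \ref{lem:subtract} provides the supersymmetry $\delta'=\delta-\ad(q)$ of $(eMe,\gamma,\alpha')$. By Lemma \ref{lem:criterion}, it suffices to prove that $\delta'=0$.

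Since $\delta'(\theta e)=2e-2e=0$, all bounded Borel functions of $\theta e$ in $eMe$ lie in $\Ker\delta'$ and are $\alpha'$-invariant. One such function is the odd unitary
\[
u=\operatorname{sign}(\theta)\exp(i\theta^2/\|\theta\|^2)\,e
\]
of $eMe$. Put $\kappa(a)=u\gamma(a)u^*$. This automorphism commutes with $\gamma$ and $\alpha'$, and
\[
\delta'(\kappa a)=-u\,\delta'(\gamma a)u^*=\kappa(\delta'a).
\]
A fixed point $a$ of $\kappa$ commutes with $u^2$. It then commutes with $\theta^2e$, because $s\mapsto\e^{2is}$ is injective on $[0,1]$. So $u\gamma(a)=au$ implies $\theta\gamma(a)=a\theta$.

Assume that $\delta'\ne0$, and let $p,\psi\in eMe$ be given by Proposition \ref{prop:exact} for $\delta'$ and $\kappa$. By the previous paragraph, $p$ commutes with $\theta$ and $q$, while $\psi$ anticommutes with them. Thus $\ad(q)$ kills both, so $\bd p=0$ and $\bd\psi=2p$. It follows that
\[
\theta_\eps=\theta+\eps(\psi-p\theta)\in\Theta,\qquad 0<\eps<1.
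\]
Since $\psi=p\psi p$ anticommutes with $\theta$, we have $\theta_\eps^2=(1-p)\theta^2+(1-\eps)^2p\theta^2+\eps^2\psi^2$. Consequently
\[
\theta^2-\theta_\eps^2=(2\eps-\eps^2)p\theta^2-\eps^2\psi^2\ge\big(\eps/n-\eps^2\|\psi\|^2\big)p.
\]
For small $\eps$ this contradicts the minimality of $\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $Q$ is a supercharge, then $\langle\delta(a)\xi,\zeta\rangle=\langle a\xi,Q\zeta\rangle-\langle\gamma(a)Q\xi,\zeta\rangle$ for $\xi,\zeta\in\Dom Q$, so $\delta$ is closable.

Conversely, let $\delta$ be closable. Proposition \ref{prop:minimal} applies to the supersymmetry $\tilde\delta$ of Lemma \ref{lem:mass}, since $c\in\Theta$. Let $\widetilde Q$ be the resulting supercharge, $e_n=1_{[0,n]}(\widetilde Q^2)$ and $q_n=\widetilde Qe_n$. As $c$ is $\alpha$-invariant, it commutes with $e_n$. From $\tilde\delta c=2$ we get $q_nc+cq_n=2e_n$, so $Q_n:=q_n-ce_n$ anticommutes with $c$. Now
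\[
M=\{x\in\widetilde M: cxc=\gamma(x)\},
\]
hence $e_n,Q_n\in M$. Since $\ad(c)$ vanishes on $M$, the identity \eqref{cutoff} holds. Lemma \ref{lem:criterion} gives a supercharge for $\delta$.

Finally, let $Q$ and $Q'$ be supercharges. Their spectral projections are $\alpha$-invariant, so both operators commute with $Q^2$ and $Q'^2$. Let $e=1_{[0,n]}(Q^2)1_{[0,n]}(Q'^2)$ and $x=Qe-Q'e$. Then $xa=\gamma(a)x$ for $a\in e\cA e$, and by density for $a\in eMe$. Taking $a=x$ gives $x^2=0$. As $x=x^*$ and $n$ is arbitrary, $Q=Q'$.
\end{proof}

\subsection{Broken and unbroken representations}\label{subsec:broken}

The splitting in item (1) of Corollary \ref{corB} is an odd version of \=Ota's decomposition of a derivation into normal and singular parts \cite{Ota}. Theorem \ref{thmA} identifies the normal part.

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Let $\cG$ be the $\sigma$-weak closure of $\{(\pi a,\pi\delta a):a\in\cA\}$ and let $I=\{b:(0,b)\in\cG\}$. By \eqref{graph}, $I$ is a $\sigma$-weakly closed ideal invariant under $\gamma$ and $\alpha$. Write $I=(1-z)M$. If $b\in I$, then $(\alpha_gb,0)\in\cG$ by \eqref{graph}, and an approximate identity $g$ gives $(b,0)\in\cG$. Hence $I\oplus I\subset\cG$. It follows that $z\cG\subset\cG$, so $z\cG$ contains no pair $(0,b)$ with $b\ne0$. Therefore $z\pi(a)\mapsto z\pi(\delta a)$ is a well-defined closable hermitian supersymmetry of $zM$, and Theorem \ref{thmA} applies.

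(2) The modular group of the state is a reparametrisation of $\alpha$. By (1) it is implemented on $zM$ by a continuous unitary group in $zM$, so $zM$ is semifinite \cite[Theorem VIII.3.14]{Ta}.

(3) A supercharge in a faithful representation makes $\delta$ closable, by Theorem \ref{thmA}. Conversely, assume that $\delta$ is norm-closable. Let $V\subset B^*$ consist of those $\rho$ for which $\rho\circ\delta^n$ is bounded for every $n$. This space is invariant under composition with $\gamma$, $\alpha_t$ and $\delta$. It is also invariant under $\rho\mapsto\rho(a\,\cdot\,b)$ for $a,b\in\cA$, by induction from
\[
\rho(a\delta(x)b)=(\rho\circ\delta)(\gamma(a)xb)-\rho(\delta(\gamma a)xb)-\rho(a\gamma(x)\delta b).
\]
By closability and the Hahn--Banach theorem, the functionals $\rho$ with $\rho\circ\delta$ bounded separate the points of $B$. For such $\rho$ and $f\in C_c^\infty(\R)$, \eqref{axioms} shows that $\rho\circ\alpha_f\in V$. Hence $V$ separates the points of $B$.

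The annihilator $V^\perp$ is thus a $\sigma$-weakly closed ideal of $B^{**}$, and $B$ embeds densely in $M=B^{**}/V^\perp$, whose predual is the norm closure of $V$. The maps $\gamma$ and $\alpha_t$ descend to $M$. The flow is continuous there, since $\|\rho\circ\alpha_t-\rho\|\le|t|\|\rho\circ\delta^2\|$. Finally, $\delta$ is $\sigma$-weakly closable on $M$, because $V$ separates the points of $M$ and $V\circ\delta\subset V$. Now apply Theorem \ref{thmA}.
\end{proof}

\section{Super-KMS functionals, or there is no third shade}\label{sec:skms}

In this section we prove Theorem \ref{thmC}. The hermitian case is treated in Subsection \ref{subsec:gibbs}, the index formula in Subsection \ref{subsec:index}, and the general case in Subsection \ref{subsec:rank}. Throughout, $\phi$, $\pi$ and $M$ are as in the theorem, and $\omega=|\phi|$.

\subsection{The Gibbs form}\label{subsec:gibbs}

We use the following result of Buchholz--Longo, applied to the flow $t\mapsto\alpha_{-\beta t}$. It does not involve $\delta$.

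\begin{thm}[{\cite[Lemma 3, Proposition 4 and Section 3]{BL}}]
The functional $\omega$ is invariant under $\gamma$ and $\alpha$. It extends to a faithful normal positive functional on $M$ with modular group $\alpha_{-\beta t}$. Moreover, $\phi=\omega(\Gamma\pi(\cdot))$ for an $\alpha$-invariant unitary $\Gamma\in M$ implementing $\gamma$. If $\phi$ is hermitian, then $\Gamma=\Gamma^*$.
\end{thm}

The invariance of $\phi$ gives $\phi(a\,\delta x)=-\phi(\delta(\gamma a)x)$ for $a,x\in\cA$. So if $\pi(x_i)\to0$ and $\pi(\delta x_i)\to y$, then $\omega(\Gamma\pi(a)y)=0$ for all $a\in\cA$. This forces $\omega(y^*y)=0$ and $y=0$. Thus $\delta$ induces a closable supersymmetry of $M$, and from now on we omit $\pi$.

Suppose that $\alpha_t=\Ad(\e^{itH})$ for a self-adjoint $H$ affiliated with $M$. Then $H$ is affiliated with the centraliser $M^\alpha$ of $\omega$. By the Pedersen--Takesaki theorem \cite[Section VIII.2]{Ta}, $\tau=\omega(\e^{\beta H}\,\cdot\,)$ is a faithful normal semifinite weight with modular group $\Ad(\e^{i\beta tH})\circ\alpha_{-\beta t}=\mathrm{id}$. So $\tau$ is a trace, and the formulas in item (1) of Theorem \ref{thmC} hold.

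For hermitian $\delta$, Theorem \ref{thmA} supplies $H=Q^2$. This proves item (2), and item (1) in the hermitian case.

\begin{remark}\label{rem:converse}
Conversely, let $Q$ be a supercharge, let the unitary $\Gamma\in M$ implement $\gamma$, and let $\tau(\e^{-\beta Q^2})<\infty$. Then $\tau(\Gamma\,\cdot\,\e^{-\beta Q^2})$ is super-KMS. This follows from the trace property and $\Gamma Q=-Q\Gamma$, after cutting down by the projections $1_{[0,n]}(Q^2)$.
\end{remark}

\subsection{The index formula}\label{subsec:index}

Assume that $\delta$ and $\phi$ are hermitian. Rescaling $Q$, we take $\beta=1$. The integrand in \eqref{cocycle} becomes
\[
\tau\big(\Gamma a_0\e^{-s_1Q^2}[Q,a_1]\e^{-(s_2-s_1)Q^2}\cdots[Q,a_n]\e^{-(1-s_n)Q^2}\big),
\]
so $\Ch^\phi$ is the JLO character. Its pairing with projections is computed in \cite{GS,Ja}, and in \cite{Lai} for semifinite algebras. We adapt that argument, since here $\tau(\e^{-tQ^2})$ may be infinite for all $t<1$.

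Passing to matrices, let $p\in\cA$ be an even projection and $s=2p-1$. The element $V=s\delta(p)\in\cA$ is odd and self-adjoint. Put $Q_r=Q+rV$. Then $Q_1$ commutes with $p$, and $pQ_1p=pQp$. For $\epsilon\in\{1,s\}$, $r\in[0,1]$ and $x\in\R$, the self-adjoint operator $q=Q_r+x\Gamma\epsilon$ satisfies
\[
q^2=Q^2+x^2+r\delta(V)+r^2V^2-x\Gamma[Q_r,\epsilon].
\]
This is a bounded perturbation of $Q^2$. By Duhamel's formula and H\"older's inequality, $\e^{-q^2}$ is a smooth function of $(r,x)$ in $L^1(M,\tau)$. It is $O(\e^{-x^2/2})$, and so are its first derivatives.

For $a,b\in\{\Gamma\epsilon,V\}$, the operator $qb+bq$ is bounded and the expression
\[
\int_0^1\tau\big(a\,\e^{-uq^2}(qb+bq)\e^{-(1-u)q^2}\big)\rd u
\]
is symmetric in $a$ and $b$. To see this, cut both exponentials down by $1_{[-n,n]}(q)$, use the trace property and let $n\to\infty$. By Duhamel's formula, the symmetry says that $\partial_r\tau(\Gamma\epsilon\e^{-q^2})=\partial_x\tau(V\e^{-q^2})$. Hence
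\[
I_\epsilon=\pi^{-1/2}\int_\R\tau(\Gamma\epsilon\e^{-q^2})\rd x
\]
is independent of $r$. At $r=1$ we get $I_\epsilon=\tau(\Gamma\epsilon\e^{-Q_1^2})$. At $r=0$ we get $I_1=\phi(1)$, and we expand $I_s$ in powers of $2x\Gamma\delta(p)$. Since $\Gamma$ anticommutes with $\delta(p)$ and $\pi^{-1/2}\int(2x)^{2m}\e^{-x^2}\rd x=(2m)!/m!$, we find
\[
I_s=\sum_{m\ge0}(-1)^m\frac{(2m)!}{m!}\Ch^\phi_{2m}(s,p,\dots,p).
\]
Therefore $\langle\Ch^\phi,p\rangle=\frac12(I_1+I_s)=\tau(\Gamma p\e^{-Q_1^2})$. The operator $\operatorname{sign}(Q_1)$ commutes with $p$ and anticommutes with $\Gamma$, so only the kernel of $Q_1$ contributes to this trace. This proves item (3).

\subsection{Non-hermitian supersymmetries}\label{subsec:rank}

It remains to construct $H$ when $\delta$ is not hermitian. No positivity is available, and we use instead that the grading is inner. For an operator $x$ affiliated with a von Neumann algebra with a faithful normal finite trace, let $\rk x$ be the trace of its support. The affiliated operators form a complete topological $*$-ring for the rank metric $\rk(x-y)$. The idea of extending closable derivations in this metric appears in \cite{Th}.

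\begin{lemma}\label{lem:rank}
Let $\partial$ be a $\sigma$-weakly closed derivation defined on a unital subalgebra of a von Neumann algebra, and let $z,z^*\in\Dom\partial$. If $z$ and $\partial z$ lie in a von Neumann subalgebra, possibly with a different unit, that has a faithful normal finite trace, then $\rk\partial z\le2\rk z$.
\end{lemma}

\begin{proof}
Put $r_\eps=\eps(\eps+z^*z)^{-1}$, $l_\eps=\eps(\eps+zz^*)^{-1}$ and $z_\eps=zr_\eps$. Then $z_\eps\in\Dom\partial$ and
\[
\partial z_\eps=l_\eps\partial(z)r_\eps-\eps^{-1}z_\eps\partial(z^*)z_\eps.
\]
As $\eps\to0$, the contractions $\eps^{-1/2}z_\eps$ tend strongly to $0$, while $r_\eps$ and $l_\eps$ tend to the kernel projections $r$ and $l$ of $z$ and $z^*$. Closedness gives $l\partial(z)r=0$. So $\partial z=(1-l)\partial z+l\partial(z)(1-r)$, and each summand has rank at most $\rk z$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmC}]
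The unitary $\Gamma^2$ is central, and the centre is fixed by $\alpha$. Multiplying $\Gamma$ by a central unitary, we obtain a self-adjoint unitary $\Gamma_0\in M^\alpha$ implementing $\gamma$. Then $\partial=\Gamma_0\bd$ is an ordinary closed derivation commuting with $\alpha$. Note that $\omega$ is a finite trace on $M^\alpha$.

The time averages of $\alpha$ converge pointwise $\sigma$-weakly to the $\omega$-preserving expectation onto $M^\alpha$, which therefore preserves $\Dom\partial$. Hence there are even self-adjoint $b_n\in M^\alpha\cap\Dom\partial$ with $\omega((b_n-\Gamma_0)^2)\to0$. Let $f$ be smooth and real with $f(\pm t)=\pm1$ for $t\ge\frac12$, and put $u_n=f(b_n)$. Then $u_n\in\Dom\partial$, by Fourier inversion and the bound $\|\partial(\e^{itb_n})\|\le|t|\|\partial b_n\|$. Since $b_n$ commutes with $\Gamma_0$,
\[
\rk(u_n-\Gamma_0)\le4\,\omega((b_n-\Gamma_0)^2)\to0.
\]
By Lemma \ref{lem:rank}, $-\frac12\partial u_n$ converges in rank to an operator $Q$ affiliated with $M^\alpha$.

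We compare $\delta$ with $\ad(Q)$ in the crossed product $M\rtimes_\alpha\R\subset M\,\bar\otimes\,\mathbb B(L^2(\R))$. It is generated by a copy $\iota(M)$ of $M$ and the translations $\e^{itL}$, which implement $\alpha$. Since $\alpha$ reparametrises the modular group of the finite functional $\omega$, the canonical trace of the crossed product \cite[Chapter XII]{Ta} is finite on $e=1_{[-R,R]}(L)$. Write $\underline y=e\iota(y)e$, an element of the finite algebra $e(M\rtimes_\alpha\R)e$. On $M^\alpha$ the map $y\mapsto\underline y$ is a normal $*$-homomorphism. It extends to affiliated operators, continuously in rank.

Apply $\partial$ to matrix entries with respect to an orthonormal basis of $L^2(\R)$, on those operators for which the result is defined and bounded. This gives a closed derivation of $M\,\bar\otimes\,\mathbb B(L^2(\R))$ that kills $e$. The entries of $\iota(y)$ have the form $\alpha_f(y)$ with $f\in L^1(\R)$, so this derivation sends $\underline y$ to $\underline{\partial y}$ for $y\in\Dom\partial$.

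Fix $y\in\cA$ and let $z_n=u_ny-\gamma(y)u_n$. Since $\Gamma_0y=\gamma(y)\Gamma_0$, we have $\rk\underline{z_n}\to0$. By Lemma \ref{lem:rank}, $\rk\underline{\partial z_n}\to0$. Passing to the limit in
\[
\partial z_n=\partial(u_n)y-\gamma(y)\partial(u_n)+u_n\Gamma_0\delta(y)+\delta(y)\Gamma_0u_n
\]
gives $\underline{\delta y}=\underline Q\,\underline y-\underline{\gamma y}\,\underline Q$. Using this twice, we find
\[
[\underline Q^2,\underline y]=\underline{\delta^2y}=[Le,\underline y],\qquad y\in\cA.
\]
Let $H$ be the real part of $Q^2$, a self-adjoint operator affiliated with $M^\alpha$. As $\cA$ is closed under adjoints, the self-adjoint operator $\underline H-Le$ commutes with every $\underline y$. Moreover $\underline H$ commutes with the bounded operator $Le$. Hence $\underline{\e^{itH}y\e^{-itH}}=\underline{\alpha_t(y)}$, and $R\to\infty$ gives $\alpha_t=\Ad(\e^{itH})$. By Subsection \ref{subsec:gibbs}, this proves item (1).
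\end{proof}

\section{Local index theory on Cuntz--Krieger algebras}\label{sec:CK}

We recall the spectral data from \cite{GGM,GG} in Subsection \ref{subsec:basis} and continue the heat traces meromorphically in Subsection \ref{subsec:poles}. Subsections \ref{subsec:critical} and \ref{subsec:zero} treat $t=t_c$ and $t=0$, respectively.

\subsection{The eigenbasis}\label{subsec:basis}

The facts in this subsection restate \cite[Subsection 2.4, Definition 3.4, Propositions 4.1 and 5.3]{GG}. We choose the orderings in \cite[Proposition 4.1]{GG} to depend only on the last letter of a word. The $*$-algebra $\LC$ is generated by the Cuntz--Krieger partial isometries $S_1,\dots,S_N$. Let $\lambda_A>1$ and $(u_i)$ be the Perron--Frobenius eigenvalue and the $\ell^1$-normalised eigenvector of $A$, and set
\[
\eta=\frac{\log\lambda_A}{t_c},\qquad\Phi(i,k)=\lambda_Au_i-u_k,\qquad A(t)_{ik}=A_{ik}\e^{-t\Phi(i,k)}.
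\]
The primitive matrices $\e^{-t\eta}A$ and $A(t)$ have spectral radius $1$ for $t=t_c$, and less than $1$ for $t>t_c$.

The space $L^2(G_A)$ has an orthonormal basis $\e(x,y,z,j)$ with the following labels. The words $x$ and $yz$ are admissible, and $y$ is non-empty. We write $z_0$ for the last letter of $y$. If $x\ne\varnothing$, then its last letter $i$ satisfies $A_{iz_0}=1$ and differs from the penultimate letter of $y$, if there is one. Finally, either $j=0$ and $z=\varnothing$, or $1\le j<\sum_kA_{z_{|z|}k}$. The operator $|D|$ is diagonal, with eigenvalue $\eta(|x|+|y|)$ if $j=0$ and
\[
\eta(|x|+|y|)+\sum_{k=1}^{|z|}\Phi(z_{k-1},z_k)+\lambda_Au_{z_{|z|}}\qquad\text{if }j\ge1.
\]
The range of $P$ is spanned by the vectors with $|y|=1$ and $j=0$.

Let $E_i$ be the projection onto the span of the vectors with $x=\varnothing$ and $y=y'k$, where $k$ is a letter and $y'$ ends in $i$. On the basis vectors in $\Ker E_i$ we have $S_i\e(x,y,z,j)=\e(ix,y,z,j)$, read as $0$ if the label is not allowed. On the range of $E_i$, the operator $S_i$ is isometric and
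\[
S_i\e(\varnothing,y'k,z,j)=
\begin{cases}
\e(\varnothing,y',kz,j),&j\ge1,\\
\sum_{j'}c_{ikj'}\,\e(\varnothing,y',\varnothing,j'),&j=0,
\end{cases}
\]
with constants that depend only on $i,k,j'$.

We record two consequences. First, $S_i$ changes the eigenvalue by one of the numbers $\eta$, $\Phi(i,k)-\eta$, $-\eta$ and $\lambda_Au_i-\eta$. So $S_i=\sum_\mu S_{i,\mu}$ is a finite sum of operators with $\nabla S_{i,\mu}=\mu S_{i,\mu}$. We call $F$, $S_{i,\mu}$ and $S_{i,\mu}^*$ \emph{elementary}. They have finitely many non-zero matrix entries in each row and column. Second, $[F,S_i]$ is a \emph{finite matrix}, that is, it has finitely many non-zero entries. Hence $[F,a]$ and $[D,a]-F\nabla(a)=[F,a]|D|$ are finite matrices for all $a\in\LC$. The heat trace of a finite matrix is entire.

\subsection{The pole structure}\label{subsec:poles}

Item (1) of Theorem \ref{thmD} follows from the preceding remarks and the next proposition.

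\begin{prop}\label{prop:poles}
Let $m\ge2$, and let $T$ be a linear combination of products of at most $m-2$ elementary operators. Then $\det(1-\e^{-t\eta}A)^2\det(1-A(t))\Tr(T\e^{-t|D|})$ is entire. Moreover, there are $C,d>0$, depending only on $A$, such that
\begin{equation}\label{polybound}
\Big|\Res_{t=t_c}(t-t_c)^l\Tr(T\e^{-t|D|})\Big|\le Cm^d\|T\|,\qquad l\ge0.
\end{equation}
\end{prop}

\begin{proof}
The \emph{$m$-type} of a label consists of $j$, the first $m$ letters of $x$, the last $m$ letters of $y$ and the first $m$ letters of $z$. A word shorter than $m$ is recorded in full. An elementary operator may change $j$, and it adds or removes at most one letter at each of these three ends. Its coefficients are determined by the $2$-type. So the diagonal entry of $T$ at a label depends only on its $m$-type $\varpi$, and
\[
\Tr(T\e^{-t|D|})=\sum_\varpi T_\varpi Z_\varpi(t),\qquad|T_\varpi|\le\|T\|.
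\]
The sum is finite, and $Z_\varpi(t)$ is the trace of $\e^{-t|D|}$ over the labels of type $\varpi$.

Once $\varpi$ is fixed, the words $x$, $y$ and $z$ are completed independently, so $Z_\varpi$ is a product of three factors. Each factor contains the weight of the recorded word. For a recorded word of length $n\le m$, this weight is $\e^{-t\eta n}$ for $x$ and $y$, and $\prod_{k=1}^nA(t)_{z_{k-1}z_k}$ for $z$. If $n=m$, the weight is multiplied by a sum over completions. For $x$ and $y$ this is a sum of at most $N$ entries of $(1-\e^{-t\eta}A)^{-1}$, and for $z$ it is a sum of at most $N$ terms $(1-A(t))^{-1}_{z_mk}\e^{-t\lambda_Au_k}$. If $|z|<m$ and $j\ge1$, there is only the additional factor $\e^{-t\lambda_Au_{z_{|z|}}}$. The first claim follows from Cramer's rule.

Choose $0<r<1$ such that the two resolvents have no pole in $0<|t-t_c|\le r$. On the circle $|t-t_c|=r/m$ their entries are bounded by a polynomial in $m$. On that circle, the modulus of the weight of a word of length $n\le m$ is at most a constant times its weight at $t_c$. At $t_c$, the total weight of the words of length $n$ is bounded uniformly in $n$, since the powers of $\lambda_A^{-1}A$ and $A(t_c)$ are bounded. Thus $\sum_\varpi|Z_\varpi(t)|\le Cm^d$ on the circle, and Cauchy's formula gives \eqref{polybound}.
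\end{proof}

\subsection{The critical time}\label{subsec:critical}

\begin{proof}[Proof of Theorem \ref{thmD}, item (2)]
Suppose that there is a non-zero super-KMS functional at $\beta$. Theorem \ref{thmC} gives a semifinite algebra $(M,\tau)$, a self-adjoint $H$ affiliated with $M$ with $\tau(\e^{-\beta H})<\infty$, and a unital $*$-homomorphism $\rho:O_{A,|D|}\to M$ with $\rho\circ\sigma_t=\Ad(\e^{itH})\circ\rho$. We show that $\beta>t_c$.

Let $J_i=\{b\in O_{A,|D|}:b=bE_i\}$. This is a $\sigma$-invariant left ideal, and the formulas for $S_i$ give
\[
J_iJ_k^*=0\ \ (i\ne k),\qquad J_i(1-S_i^*S_i)=0,\qquad J_kS_i\subset J_i,\qquad\sigma_t(S_i)-\e^{it\eta}S_i\in J_i.
\]
Let $e_i\in M$ be the supremum of the right supports of the elements of $\rho(J_i)$. The $e_i$ are mutually orthogonal, commute with $H$, and satisfy $e_i\le\rho(S_i^*S_i)$. So the operators $T_i=\rho(S_i)(1-e_i)$ are partial isometries with orthogonal ranges. The last two relations give $e_kT_i=0$ for all $i,k$, and $\e^{itH}T_i\e^{-itH}=\e^{it\eta}T_i$. In particular,
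\[
T_kT_k^*\le\rho(S_i^*S_i)-e_i=T_i^*T_i\qquad\text{whenever }A_{ik}=1.
\]
Some $T_k$ is non-zero. Otherwise the projections $\rho(S_i^*S_i)=e_i$ would be orthogonal, whereas some column of $A$ contains two ones and $\rho$ is injective on the simple algebra $O_A$.

Choose $R$ such that $f=T_kT_k^*1_{[-R,R]}(H)\ne0$. There are at least $c\lambda_A^n=c\e^{n\eta t_c}$ words $w$ of length $n$ with $wk$ admissible, for some $c>0$. The corresponding projections $T_wfT_w^*$ are orthogonal, equivalent to $f$, and dominated by $1_{[n\eta-R,n\eta+R]}(H)$. These intervals have bounded overlap, so for some $c'>0$,
\[
\infty>\tau(\e^{-\beta H})\ge c'\sum_n\e^{n\eta(t_c-\beta)}.
\]
Hence $\beta>t_c$.

For the second assertion, take $Q=F|D|^{1/2}\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Gamma=1\otimes\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ on $L^2(G_A)\otimes\C^2$. Let $\cA$ consist of the bounded operators on which all powers of $\ad(Q)$ are defined and bounded, and let $B$ be its norm closure. Since $[F,S_{i,\mu}]$ is a finite matrix and $\nabla S_{i,\mu}=\mu S_{i,\mu}$, we have $S_{i,\mu}\otimes1\in\cA$. So $B$ contains $O_{A,|D|}\otimes1$. For $\beta>t_c$, Remark \ref{rem:converse} gives a super-KMS functional. It is non-zero because $B$ contains the compact operators.
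\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}, item (3)]
By primitivity, there are words $w_j^1\ne w_j^2$, for $1\le j\le N$ and all of the same length, with $w_j^aj$ admissible. Then $V_a=\sum_jS_{w_j^a}S_jS_j^*$, $a=1,2$, are isometries with orthogonal ranges. For $w\in\{1,2\}^n$ put $V_w=V_{w_1}\cdots V_{w_n}$ and $u_w=1+V_w(u-1)V_w^*$. Each $u_w$ has the same $K_1$-class as $u$. So $2^n(\ell(u)-\ell(1))$ is a fixed finite sum of residues of the heat traces of the operators
\[
T_n=\sum_{w\in\{1,2\}^n}\big(W(u_w)-W(1)\big).
\]
The row $R_n=(V_w)_w$ is a product of $n$ amplifications of the isometry $(V_1,V_2)$. By the Leibniz rule, $\|\nabla^kR_n\|=O(n^k)$. Expanding $W(u_w)$, we can write $T_n$ as a fixed number of terms
\[
F^a\,\nabla^k(R_n)\operatorname{diag}(X_w)\,\nabla^{k'}(R_n)^*F^b,
\]
where $\max_w\|X_w\|$ grows polynomially in $n$. Hence $\|T_n\|$ grows polynomially. As $T_n$ is a linear combination of products of $O(n)$ elementary operators, \eqref{polybound} shows that $2^n|\ell(u)-\ell(1)|$ grows at most polynomially. Thus $\ell(u)=\ell(1)$.
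\end{proof}

\subsection{The local index formula at time zero}\label{subsec:zero}

With Proposition \ref{prop:poles} at hand, the index formula follows from the trace defect argument familiar from pseudodifferential analysis \cite{MN}.

\begin{proof}[Proof of Theorem \ref{thmD}, item (4)]
Let $a,b\in\LC$. Write $b=\sum_\mu b_\mu$ as a finite sum with $\nabla b_\mu=\mu b_\mu$, each $b_\mu$ being a polynomial in elementary operators. For $t>t_c$ we have $\e^{-t|D|}b_\mu=\e^{-t\mu}b_\mu\e^{-t|D|}$, so the trace property gives
\[
\Tr\big(b[F,a]\e^{-t|D|}\big)=\sum_\mu\e^{-t\mu}\Tr\big(Fab_\mu\e^{-t|D|}\big)-\Tr\big(Fba\,\e^{-t|D|}\big).
\]
The left side is entire, and each term on the right is meromorphic. Let $\chi(a)$ be the constant term of $\Tr(Fa\e^{-t|D|})$ at $t=0$. Expanding $\e^{-t\mu}$ and comparing constant terms, we obtain
\[
\Tr(b[F,a])=\chi(ab-ba)+\sum_{k\ge1}\frac{(-1)^k}{k!}\Res_{t=0}\,t^{k-1}\Tr\big(Fa\nabla^k(b)\e^{-t|D|}\big).
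\]
The sum is finite, since Proposition \ref{prop:poles} bounds the order of the pole at $0$. It equals $2\Psi(a,b)$, because $Fa\nabla^k(b)-a\nabla^{k-1}([D,b])$ is a finite matrix. The finite matrix $[F,ab]$ has zero diagonal, so $\Tr(b[F,a])=-\Tr(a[F,b])$. Therefore
\[
\Psi(a,b)=-\tfrac12\Tr(a[F,b])-\tfrac12\chi(ab-ba).
\]
The first term is the Chern character of the $1$-summable Fredholm module $(L^2(G_A),F)$, suitably normalised, and the second is a cyclic coboundary. For a unitary $u$ over $\LC$ the second term vanishes, and $\Psi(u^*,u)=\Tr(P-u^*Pu)=\Ind(PuP)$.
\end{proof}

\begin{example}
The index in Theorem \ref{thmD} can be non-zero. Let
\[
A=\begin{pmatrix}1&1&0&0\\1&0&1&0\\0&1&0&1\\0&0&1&0\end{pmatrix},\qquad u=S_1+S_3^*+S_4^*.
\]
The Cuntz--Krieger relations show that $u$ is unitary. The basis vectors in the range of $P$ are indexed by the non-empty admissible words $xy$. The kernel of $PuP$ is spanned by the one-letter words $3$ and $4$, and its cokernel by the word $1$. So $\Psi(u^*,u)=\Ind(PuP)=1$. By item (3) of Theorem \ref{thmD}, no finite sum $\ell$ of residues at $t_c$ computes the index pairing for this $A$.
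\end{example}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. 15 (1974).

\bibitem{Bor} H.-J. Borchers, \emph{Energy and momentum as observables in quantum field theory}, Comm. Math. Phys. 2 (1966).

\bibitem{Bu} D. Buchholz, \emph{On the implementation of supersymmetry}, Lecture Notes in Phys. 539 (2000); arXiv:hep-th/9812179.

\bibitem{BG} D. Buchholz and H. Grundling, \emph{Algebraic supersymmetry: a case study}, Comm. Math. Phys. 272 (2007).

\bibitem{BL} D. Buchholz and R. Longo, \emph{Graded KMS functionals and the breakdown of supersymmetry}, Adv. Theor. Math. Phys. 3 (1999); arXiv:hep-th/9905102.

\bibitem{BO} D. Buchholz and I. Ojima, \emph{Spontaneous collapse of supersymmetry}, Nuclear Phys. B 498 (1997).

\bibitem{Co} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CM} A. Connes and H. Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995).

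\bibitem{GG} D. M. Gerontogiannis and M. Goffeng, \emph{Five shades of KMS: Statistical properties in the spectral geometry of Cuntz--Krieger algebras}, arXiv:2605.31390.

\bibitem{GGM} D. M. Gerontogiannis, M. Goffeng and B. Mesland, \emph{Heat operators and isometry groups of Cuntz--Krieger algebras}, Int. Math. Res. Not. (2025).

\bibitem{GS} E. Getzler and A. Szenes, \emph{On the Chern character of a theta-summable Fredholm module}, J. Funct. Anal. 84 (1989).

\bibitem{GRU} M. Goffeng, A. Rennie and A. Usachev, \emph{Constructing KMS states from infinite-dimensional spectral triples}, J. Geom. Phys. 143 (2019).

\bibitem{Hi} R. Hillier, \emph{Super-KMS functionals for graded-local conformal nets}, arXiv:1204.5078.

\bibitem{Ja} A. Jaffe, \emph{Quantum harmonic analysis and geometric invariants}, Adv. Math. 143 (1999).

\bibitem{JLO1} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. 118 (1988).

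\bibitem{JLO2} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{On super-KMS functionals and entire cyclic cohomology}, $K$-Theory 2 (1989).

\bibitem{JLW} A. Jaffe, A. Lesniewski and M. Wisniowski, \emph{Deformations of super-KMS functionals}, Comm. Math. Phys. 121 (1989).

\bibitem{Kad} R. V. Kadison, \emph{Derivations of operator algebras}, Ann. of Math. 83 (1966).

\bibitem{Ka} D. Kastler, \emph{Cyclic cocycles from graded KMS functionals}, Comm. Math. Phys. 121 (1989).

\bibitem{KN} A. Kishimoto and H. Nakamura, \emph{Super-derivations}, Comm. Math. Phys. 159 (1994).

\bibitem{Lai} A. Lai, \emph{On type II noncommutative geometry and the JLO character}, arXiv:1003.4226.

\bibitem{MN} R. Melrose and V. Nistor, \emph{Homology of pseudodifferential operators I. Manifolds with boundary}, preprint, 1996.

\bibitem{Ota} S. \=Ota, \emph{Decomposition of unbounded derivations in operator algebras}, T\^ohoku Math. J. 33 (1981).

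\bibitem{Sa} S. Sakai, \emph{Derivations of $W^*$-algebras}, Ann. of Math. 83 (1966).

\bibitem{St} O. Stoytchev, \emph{Modular conjugation and the implementation of supersymmetry}, arXiv:math-ph/0608044.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Th} A. Thom, \emph{$L^2$-cohomology for von Neumann algebras}, Geom. Funct. Anal. 18 (2008); arXiv:math/0601447.

\end{thebibliography}

\end{document}
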